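\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\pref}{\succ}
\newcommand{\p}{{\mathrm{P}}}
\newcommand{\np}{{\mathrm{NP}}}
\newcommand{\fpt}{{\mathrm{FPT}}}
\newcommand{\swap}{{\mathrm{swap}}}
\newcommand{\spearman}{{\mathrm{Spear}}}
\newcommand{\pos}{{\mathrm{pos}}}
\newcommand{\cut}{{\mathrm{cut}}}
\newcommand{\bw}{{\mathrm{bw}}}
\newcommand{\id}[1]{{#1\hbox{-}\mathrm{ID}}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\begin{document}

\title{Why Is It Hard to Compare Two Elections?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Faliszewski, Skowron, Slinko,
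  Sornat, Szufa, and Talmon that deciding whether two elections are
  within a given Spearman isomorphic distance is $\np$-complete. We
  turn a graph with $n$ vertices and $m$ edges into two elections whose
  distance is exactly $m(n-4)$ plus four times the bisection width of
  the graph. The reduction has one voter per vertex and two candidates
  per edge, and it needs no dummy candidates, dummy voters, or large
  constants.

  The same reduction works for the swap distance. It also shows that
  both problems stay hard for single-peaked elections in which every
  candidate takes at most two adjacent positions.
\end{abstract}

\section{Introduction}

Suppose that two elections have equally many candidates and equally
many voters, and that each voter ranks all the candidates. Faliszewski
et al.~\cite{similar} proposed to compare such elections by pairing up
their candidates, pairing up their voters, and adding the distances
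between the paired votes. The smallest total that can be obtained is
the \emph{isomorphic distance}. If votes are compared by Spearman's
footrule, then either pairing is easy to optimize once the other one is
fixed. The main hardness theorem of Faliszewski et
al.~\cite[Theorem~9]{similar} says that optimizing both is
$\np$-complete. Our goal is to give a simple reason for this.

\subsection{Motivation}

For the swap distance, hardness follows in a few lines from that of
\textsc{Kemeny Score}, by comparing an election with a unanimous one.
This route is closed for the Spearman distance, under which rank
aggregation is tractable~\cite{dwork}. The only earlier proof that we
know, the one in~\cite{similar}, is instead a reduction from
\textsc{3SAT} that takes several pages. It uses two families of dummy
candidates, a large group of dummy voters, and three interdependent
size parameters. A sequence of estimates then shows that every cheap
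solution must match the candidates and the voters in the intended way.

We avoid this work by comparing an election with one that consists of
\emph{two} unanimous halves. Every voter matching is then a bisection
of the voters, so none has to be ruled out. Moreover, for each voter
matching, all the candidates can get their cheapest partners at the
same time, so the distance can be read off directly.

\subsection{Our Contribution}

Our results are as follows:
\begin{enumerate}
\item We prove that computing the Spearman isomorphic distance is
  $\np$-complete (Theorem~\ref{thm:main}). The only fact that we import
  is the $\np$-completeness of \textsc{Minimum Bisection}.
\item The same instances give hardness for the swap distance
  (Corollary~\ref{cor:swap}) and for very restricted elections
  (Corollary~\ref{cor:restricted}). In particular, bounding the range
  of positions that a candidate takes, a parameterization suggested
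  in~\cite{similar}, does not lead to tractability.
\end{enumerate}
For completeness, we also derive the inapproximability results
of~\cite{similar} by one short argument (Proposition~\ref{pro:approx}).
The proof of Theorem~\ref{thm:main} does not depend on it.

\subsection{Related Work}

Encoding a binary string as a ranking, with one pair of adjacent
candidates per bit, is a known idea. Faliszewski, Sornat, Szufa, and
W\k{a}s~\cite{kkemeny} use it to show that $2$-\textsc{Kemeny} is hard
for single-peaked elections, and our societal axis is theirs. Fattahi
et al.~\cite{fattahi} use a similar encoding for clustering rankings.
The reduction in~\cite{kkemeny} starts from \textsc{Hypercube
2-Segmentation}, whose hardness needs a substantial proof of its own,
due to Feige~\cite{feige}. We do not need that result: A voter matching
prescribes the sizes of the two clusters, and this lets us work with
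the plain incidence matrix of a graph.

Graph bisection has been used before to prove hardness of equal-size
clustering, e.g., in Euclidean spaces by Feng and Fu~\cite{fengfu} and
by Shenmaier~\cite{shenmaier}. Fomin et al.~\cite{fomin} prove hardness
of size-constrained clustering of binary vectors, starting from
\textsc{Max-Cut}. Szufa et al.~\cite{approval} show that the isomorphic
Hamming distance between approval elections is $\np$-hard to compute.

Finally, splitting the Spearman distance into per-candidate costs, as
in Eq.~\eqref{eq:split} below, is the standard step behind the
algorithms for footrule aggregation~\cite{dwork} and for the case of a
given voter matching~\cite{similar}.

\section{Preliminaries}

We let $[n] = \{1, \ldots, n\}$ and write $\triangle$ for the symmetric
difference of sets. An election $E = (C,V)$ has a candidate set $C$ and
a list $V = (v_1, \ldots, v_n)$ of votes, which are linear orders over
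$C$. The position of candidate $c$ in vote $v$ is $\pos_v(c)$, with $1$
being the top. For votes $u$ and $v$ over $C$, the \emph{Spearman
distance} is:
\[
  d_\spearman(u,v) = \textstyle\sum_{c \in C} |\pos_u(c) - \pos_v(c)|,
\]
and the \emph{swap distance} $d_\swap(u,v)$ is the least number of
exchanges of adjacent candidates that turn $u$ into $v$. One exchange
moves two candidates by one position each, so we have the easy half of
the Diaconis--Graham inequality~\cite{diaconis}:
\begin{equation}\label{eq:dg}
  d_\spearman(u,v) \leq 2 \cdot d_\swap(u,v).
\end{equation}

\begin{definition}[\cite{similar}]
  Let $d$ be $d_\spearman$ or $d_\swap$. For elections $E = (C,V)$ and
  $E' = (C',V')$ with $|C| = |C'|$ and with $n$ votes each, let:
  \[
    \id{d}(E,E') = \min_{\nu} \min_{\sigma}
      \textstyle\sum_{i=1}^n d(\sigma(v_i), v'_{\nu(i)}).
  \]
  Here the \emph{voter matching} $\nu$ ranges over the permutations of
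  $[n]$, the \emph{candidate matching} $\sigma$ ranges over the
  bijections from $C$ to $C'$, and $\sigma(v_i)$ is $v_i$ with each
  candidate $c$ renamed to $\sigma(c)$. The $\id{d}$ \emph{problem} is
  to decide, given $E$, $E'$, and an integer $k$, whether
  $\id{d}(E,E') \leq k$.
\end{definition}

Once $\nu$ is fixed, we can sum the Spearman distances by candidates
rather than by voters:
\begin{equation}\label{eq:split}
  \sum_{i=1}^n d_\spearman(\sigma(v_i), v'_{\nu(i)})
    = \sum_{c \in C} w(c,\sigma(c)),
\end{equation}
where $w(c,c') = \sum_{i=1}^n |\pos_{v_i}(c) - \pos_{v'_{\nu(i)}}(c')|$
is the \emph{cost} of matching $c$ to $c'$.

Let $G$ be a simple graph on vertex set $[n]$, where $n$ is even. A set
$S \subseteq [n]$ \emph{cuts} an edge if it contains exactly one of its
endpoints, and $\cut(S)$ is the number of edges that $S$ cuts. The
\emph{bisection width} $\bw(G)$ is the minimum of $\cut(S)$ over the
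sets $S$ of size $n/2$. \textsc{Minimum Bisection} asks, given $G$ and
an integer $t$, whether $\bw(G) \leq t$. It is
$\np$-complete~\cite{gjs}.\footnote{The classic reduction from
\textsc{Max-Cut} is one step long. Given a graph with $q$ vertices and
maximum cut $s$, add $q$ isolated vertices and take the complement. The
result has bisection width $q^2 - s$.}

\section{Complexity of Computing Isomorphic Distances}

The idea is that a voter matching selects half of the vertices of a
graph, and each edge pays a surcharge if this half cuts it.

\begin{theorem}\label{thm:main}
  The $\id{d_\spearman}$ problem is $\np$-complete.
\end{theorem}

\begin{proof}
  The two matchings form a certificate, so the problem is in $\np$. We
  reduce from \textsc{Minimum Bisection}. Let $(G,t)$ be an instance
  with vertex set $[n]$ and edges $e_1, \ldots, e_m$, where $n$ is even
  and, without loss of generality, $m \geq 1$.

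  \paragraph{Construction.}
  Both elections have candidates $a_1, b_1, \ldots, a_m, b_m$, and all
  their votes are of the form:
  \[
    \{a_1,b_1\} \pref \{a_2,b_2\} \pref \cdots \pref \{a_m,b_m\}.
  \]
  We say that a vote \emph{flips} pair $j$ if it ranks $b_j$ above
  $a_j$. Each election has $n$ votes:
  \begin{enumerate}
  \item In $E$, vote $v_i$ flips pair $j$ if and only if $i \in e_j$.
  \item In $E'$, half of the votes flip all the pairs and the other
    half flip none.
  \end{enumerate}
  We claim that:
  \begin{equation}\label{eq:main}
    \id{d_\spearman}(E,E') = m(n-4) + 4 \cdot \bw(G).
  \end{equation}
  As the construction takes polynomial time, the theorem then follows
  by setting $k = m(n-4) + 4t$.

  \paragraph{Correctness.}
  Fix a voter matching $\nu$ and let $S$ be the set of those $i$ for
  which $v'_{\nu(i)}$ flips all the pairs. Then $|S| = n/2$, and every
  set of $n/2$ vertices arises from some $\nu$. Votes $v_i$ and
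  $v'_{\nu(i)}$ disagree on pair $j$ exactly if
  $i \in e_j \triangle S$. Hence, for $c \in \{a_j,b_j\}$ we have:
  \begin{align*}
    w(c,c') &= |e_j \triangle S|
      && \text{if $c' = c$,}\\
    w(c,c') &= n - |e_j \triangle S|
      && \text{if $c'$ is the other member of pair $j$,}\\
    w(c,c') &\geq n
      && \text{if $c'$ belongs to another pair,}
  \end{align*}
  where the last line holds because different pairs never share a
  position.

  Now, $|e_j \triangle S|$ is $n/2$ if $S$ cuts $e_j$, and it is
  $n/2 \pm 2$ otherwise. So the cheapest partner for $c$ costs $n/2$ if
  $S$ cuts $e_j$, and $n/2 - 2$ otherwise. All $2m$ candidates attain
  these minima under a single bijection $\sigma$, namely the one that
  exchanges $a_j$ and $b_j$ if $|e_j \triangle S| > n/2$ and fixes them
  otherwise. By Eq.~\eqref{eq:split}, the smallest total distance for
  $\nu$ is therefore:
  \[
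    2m(n/2 - 2) + 2 \cdot 2 \cdot \cut(S) = m(n-4) + 4 \cdot \cut(S).
  \]
  Minimizing over $\nu$ gives Eq.~\eqref{eq:main}.
\end{proof}

\begin{example}
  Let $G$ be the path with edges $e_1 = \{1,2\}$, $e_2 = \{2,3\}$, and
  $e_3 = \{3,4\}$. The votes of $E$ (left) and $E'$ (right), written
  from the top candidate to the bottom one, are:
  \begin{align*}
    v_1 &\colon b_1 a_1 \;\; a_2 b_2 \;\; a_3 b_3, &
    v'_1 &\colon b_1 a_1 \;\; b_2 a_2 \;\; b_3 a_3,\\
    v_2 &\colon b_1 a_1 \;\; b_2 a_2 \;\; a_3 b_3, &
    v'_2 &\colon b_1 a_1 \;\; b_2 a_2 \;\; b_3 a_3,\\
    v_3 &\colon a_1 b_1 \;\; b_2 a_2 \;\; b_3 a_3, &
    v'_3 &\colon a_1 b_1 \;\; a_2 b_2 \;\; a_3 b_3,\\
    v_4 &\colon a_1 b_1 \;\; a_2 b_2 \;\; b_3 a_3, &
    v'_4 &\colon a_1 b_1 \;\; a_2 b_2 \;\; a_3 b_3.
  \end{align*}
  Matching each $v_i$ to $v'_i$ gives $S = \{1,2\}$, which cuts only
  $e_2$. After we exchange the names $a_3$ and $b_3$ in $E$, the only
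  disagreements concern pair $2$, in the first and the third row. The
  total distance is $4$, as Eq.~\eqref{eq:main} predicts.
\end{example}

The same elections also handle the swap distance, with no appeal to
\textsc{Kemeny Score}.

\begin{corollary}\label{cor:swap}
  The $\id{d_\swap}$ problem is $\np$-complete.
\end{corollary}

\begin{proof}
  Membership in $\np$ is as before. Take $E$ and $E'$ from the proof of
  Theorem~\ref{thm:main}. Under the optimal matchings found there,
  matched votes differ only within pairs. Each pair on which they
  disagree contributes $2$ to the Spearman distance and is repaired by
  one swap. Thus
  $\id{d_\swap}(E,E') \leq \frac{1}{2} \cdot \id{d_\spearman}(E,E')$,
  and Eq.~\eqref{eq:dg} gives the opposite inequality. So
  $\id{d_\swap}(E,E') = m(n/2-2) + 2 \cdot \bw(G)$.
\end{proof}

\section{Limits of Circumventing Intractability}

Next we consider two usual responses to $\np$-hardness, namely
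restricting the input and settling for approximate solutions.

\subsection{Restricted Elections}

An election is \emph{single-peaked} if its candidates can be placed on
an axis so that every prefix of every vote is an interval of this axis.
The \emph{range} of a candidate $c$ in an election is
$\max_v \pos_v(c) - \min_v \pos_v(c) + 1$, where $v$ runs over its
votes.

\begin{corollary}\label{cor:restricted}
  Both $\id{d_\spearman}$ and $\id{d_\swap}$ remain $\np$-complete if
  the two elections are single-peaked, every candidate has range at
  most two, and one of the elections has only two distinct votes.
\end{corollary}

\begin{proof}
  Our elections are single-peaked for the axis
  $a_m, \ldots, a_1, b_1, \ldots, b_m$. The other two properties are
  immediate from the construction.
\end{proof}

In particular, unless $\p = \np$, neither problem is in $\fpt$ when
parameterized by the largest range. For the Spearman distance, neither
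occurrence of ``two'' can be lowered. Indeed, if all the votes in one
of the elections are equal, then the voter matching is irrelevant and
Eq.~\eqref{eq:split} is an assignment problem, solvable in polynomial
time.

\subsection{Approximability}

By a $\rho$-approximation we mean an algorithm whose output lies
between the distance and $\rho$ times the distance. The cases
$\beta = 0$ and $\alpha = 0$ of the next proposition give Theorems~10
and~11 of~\cite{similar}. The elections that we use are those from the
proof of their Theorem~10. We only observe that one analysis of them
covers both ratios and both distances.

\begin{proposition}\label{pro:approx}
  Fix $0 \leq \alpha < 1$ and $\beta \geq 0$. If $\id{d_\spearman}$ or
  $\id{d_\swap}$ has a polynomial-time
  $|C|^\alpha |V|^\beta$-approximation, then \textsc{Graph Isomorphism}
  is in $\p$.
\end{proposition}

\begin{proof}
  By increasing $\alpha$ and $\beta$, we may assume that $\beta$ and
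  $r = 1/(1-\alpha)$ are integers. Let $G$ and $G'$ be graphs on $[n]$
  with $m \geq 1$ edges each, and let $L = (3n^2m^{\beta+1})^r$. For
  each of the graphs, we form an election whose candidates are the
  vertices and dummies $z_1, \ldots, z_L$. Each edge $e$ gives one vote:
  \[
    e \pref z_1 \pref \cdots \pref z_L \pref [n] \setminus e,
  \]
  where the two sets of vertices are listed in increasing order.

  If the graphs are isomorphic, then we match the vertices and the
  edges accordingly, and we fix the dummies. Matched votes differ only
  in the order of the vertices on each side of the dummies, so they are
  at most $\binom{n}{2}$ swaps apart. By Eq.~\eqref{eq:dg}, both
  isomorphic distances are at most $mn^2$. Since $n \leq L$, the
  algorithm outputs at most
  $mn^2 (n+L)^\alpha m^\beta \leq 2n^2m^{\beta+1}L^\alpha < L$.

  If the graphs are not isomorphic, then we take optimal matchings for
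  the Spearman distance. We may assume that $\sigma$ fixes every dummy.
  Indeed, if $\sigma(c) = z$ for a dummy $z \neq c$, then we can match
  $z$ to $z$ and $c$ to $\sigma(z)$ instead. As $z$ has the same
  position in all the votes of both elections, we have $w(z,z) = 0$ and
  $w(c,\sigma(z)) \leq w(c,z) + w(z,\sigma(z))$, so the cost does not
  grow and the number of fixed dummies does. Now $\sigma$ permutes the
  vertices but is not an isomorphism, so the vote of some edge $e$ is
  matched to that of an edge $e' \neq \sigma(e)$. Each of the at least
  two vertices in $\sigma(e) \triangle e'$ crosses all the dummies.
  Hence the Spearman isomorphic distance is at least $2L$ and, by
  Eq.~\eqref{eq:dg}, the swap one is at least $L$.

  So the output is below $L$ exactly if the graphs are isomorphic.
\end{proof}

\section{Conclusions}

Computing the Spearman or the swap isomorphic distance is hard because
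matching the voters to two equal camps already amounts to bisecting a
graph. This is so even when no two voters disagree about a candidate by
more than one position. Our exact formula has a large additive term, so
it does not yield strong inapproximability. The question, raised
in~\cite{similar}, of whether the bounds in
Proposition~\ref{pro:approx} hold assuming only $\p \neq \np$ is not
resolved here.

\end{document}
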